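\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bP{\mathbb{P}}
\newcommand\bE{\mathbb{E}}
\newcommand\RT{\mathbb{R}^{1+2d}_T}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\kin{\mathrm{kin}}
\newcommand\kC{C^{2,\alpha}_{\mathrm{kin}}}
\newcommand\ho{\widehat\omega}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
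\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Sharp Schauder estimates for KFP equations]{Sharp global Schauder estimates for kinetic Kolmogorov-Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal dependence on the ellipticity constant $\delta$ in the global Schauder estimates of Dong and Yastrzhembskiy for kinetic Kolmogorov-Fokker-Planck (KFP) equations with coefficients measurable in time. For the H\"older exponent $\alpha$, the best constant is of order $\delta^{-(4/\alpha+11/3+\alpha/3)}$ in the a priori estimate and for the Cauchy problem, and of order $\delta^{-(2+\alpha/3)}$ in the resolvent estimate. Matching examples are given in every dimension. The upper bounds follow from a Schauder theorem that requires no upper bound on the coefficients, has constants independent of the dimension, and holds under a time-averaged Dini condition.
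\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec1}

Fix $d\ge1$ and $T\in(-\infty,\infty]$. Points of $\RT=(-\infty,T)\times\bR^{2d}$ are written as $z=(t,\xi)$, where $\xi=(x,v)$ consists of the position and the velocity. We study the KFP equation
\begin{equation}\label{eq:main}
\cL u+\lambda^2u=f,
\end{equation}
where
\[
\cL=P+b\cdot D_v+c,\qquad P=Y-a:D_v^2,\qquad Y=\partial_t-v\cdot D_x .
\]
Here $a=a(z)$ is a symmetric matrix and $a:D_v^2=a^{ij}D_{v_iv_j}$.

Dong and Yastrzhembskiy \cite[Theorem 1.6]{DY} proved global Schauder estimates in all variables for \eqref{eq:main} with bounded coefficients that are H\"older continuous in $(x,v)$ and measurable in $t$. If the eigenvalues of $a$ lie in $[\delta,\delta^{-1}]$, their constants have the form $N\delta^{-\theta}$ with an unspecified $\theta=\theta(d,\alpha)$. The interest in $\theta$ comes from the Landau equation, whose ellipticity degenerates at large velocities, so that powers of $\delta^{-1}$ turn into losses of velocity weights.

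This paper has three aims. The first is to prove every part of that theorem with explicit exponents, which do not depend on $d$ (Theorem \ref{thm:A}). The second is to show that these exponents are the best possible (Theorem \ref{thm:B}). The third is to remove the boundedness of the coefficients, the leading ones included, and to weaken the H\"older condition (Theorem \ref{thm:C}). The first result is deduced from the third.

\subsection{Notation}

Throughout, $\alpha\in(0,1)$, and $\|\cdot\|$ is the $L_\infty(\RT)$ norm. Increments of $a$ are measured in the trace norm, and all other matrices in the operator norm. This choice matters only for the claims of independence of the dimension.

\textit{Anisotropic seminorms.} For $\zeta=(y,w)\in\bR^{2d}$, put $|\zeta|_*=|y|^{1/3}+|w|$. For a function $g$ on $\RT$, let
\begin{gather*}
\osc_rg(t)=\sup\{|g(t,\xi+\zeta)-g(t,\xi)|:\ \xi\in\bR^{2d},\ |\zeta|_*\le r\},\\
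\osc_rg=\esssup_{t<T}\,\osc_rg(t),\qquad [g]_\alpha=\sup_{r>0}r^{-\alpha}\osc_rg .
\end{gather*}
Thus $[\,\cdot\,]_\alpha$ is the $L_\infty C^{\alpha/3,\alpha}_{x,v}$ seminorm of \cite{DY}. We also set
\[
[u]_x=\sup_{t,v}\,[u(t,\cdot,v)]_{C^{(2+\alpha)/3}(\bR^d)},\qquad [u]_{2+\alpha}=[D_v^2u]_\alpha+[u]_x .
\]

\textit{Kinetic H\"older spaces.} Let
\begin{gather*}
\rho(z,z')=\max\{|t-t'|^{1/2},\,|x-x'+(t-t')v'|^{1/3},\,|v-v'|\},\\
[g]_\kin=\sup_{z\ne z'}\frac{|g(z)-g(z')|}{\rho^\alpha(z,z')} .
\end{gather*}
Note that $[g]_\alpha\le[g]_\kin$. The space $\kC$ consists of the functions on $\RT$ with
\[
\|u\|+[u]_\kin+[D_v^2u]_\kin+\|Yu\|+[Yu]_\alpha<\infty .
\]
It is contained in the space $\cC^2$ of functions $u$ such that $u$, $D_vu$, and $D_v^2u$ are bounded and continuous on $\RT$. The derivative $Yu$ is always taken in the sense of distributions. The quantities estimated in \cite{DY} are
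\begin{align*}
\cM_0(u)&=[D_v^2u]_\kin+[(-\Delta_x)^{1/3}u]_\kin+[Yu]_\alpha+[u]_x,\\
\cM_\lambda(u)&=\cM_0(u)+\lambda^{2+\alpha}\|u\|+\lambda^2[u]_\kin+\lambda^{1+\alpha}\|D_vu\|+\lambda[D_vu]_\kin\\
&\quad+\lambda^\alpha\big(\|D_v^2u\|+\|(-\Delta_x)^{1/3}u\|+\|Yu\|\big).
\end{align*}

\textit{Time-averaged moduli.} We denote
\[
\omega_g(r)=\sup_{t<T}\frac1{r^2}\int_{t-r^2}^t\osc_rg(s)\,ds,\qquad
\ho_g(r)=\int_0^r\frac{\omega_g(\tau)}{\tau}\,d\tau+r\int_r^\infty\frac{\omega_g(\tau)}{\tau^2}\,d\tau .
\]
In particular,
\begin{equation}\label{eq:holdermod}
\ho_g(r)\le\frac{[g]_\alpha\,r^\alpha}{\alpha(1-\alpha)} .
\end{equation}

\textbf{Convention.} The letters $N$ and $\kappa$ stand for positive constants that may vary between occurrences. We write $N(\cdots)$ to list the parameters on which $N$ depends. An absolute constant depends on nothing, not even on $d$.

\subsection{Main results}

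We begin with the setting of \cite{DY}.

\begin{assumption}\label{ass}
The coefficients are measurable, and for some $\delta\in(0,1)$ and $K,L>0$,
\[
\delta I\le a\le\delta^{-1}I,\qquad [a]_\alpha\le K\delta^{-1},\qquad \|b\|+[b]_\alpha+\|c\|+[c]_\alpha\le L .
\]
\end{assumption}

The relevant exponents are
\begin{equation}\label{eq:theta}
\theta_0=\frac2\alpha-\frac16,\qquad \theta_1=2+\frac\alpha3,\qquad
\theta_2=\frac4\alpha+\frac{11}3+\frac\alpha3=2+\frac\alpha2+(2+\alpha)\theta_0 .
\end{equation}

\begin{theorem}\label{thm:A}
Suppose that Assumption \ref{ass} holds.

$(i)$ Every $u\in\kC$ satisfies
\[
\cM_0(u)\le N(d,\alpha,K,L)\big(\delta^{-\theta_1}[\cL u]_\alpha+\delta^{-\theta_2}\|u\|\big).
\]

$(ii)$ There is $\widetilde\lambda_0=\widetilde\lambda_0(d,\alpha,K,L)$ such that, for $\lambda\ge\widetilde\lambda_0\delta^{-\theta_0}$, $u\in\kC$, and $f=\cL u+\lambda^2u$,
\[
\cM_\lambda(u)\le N(d,\alpha)\,\delta^{-\theta_1}\big([f]_\alpha+\lambda^\alpha\|f\|\big).
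\]

$(iii)$ If $\inf(c+\lambda^2)>0$ and $\|f\|+[f]_\alpha<\infty$, then \eqref{eq:main} has exactly one solution in $\kC$.

$(iv)$ Let $-\infty<S<T<\infty$, $\|f\|+[f]_\alpha<\infty$, and $f=0$ for $t<S$. Then there is exactly one $u\in\kC$ such that $\cL u=f$ and $u=0$ for $t\le S$. It satisfies
\[
\cM_1(u)\le N(d,\alpha,K,L,T-S)\,\delta^{-\theta_2}\big(\|f\|+[f]_\alpha\big).
\]
\end{theorem}

The lower bounds will be stated for the quantity
\[
\cJ_\lambda(u)=\min\big\{[Yu]_\alpha+\lambda^2[u]_\alpha,\ \delta^{-1}[D_v^2u]_\alpha\big\}\le\cM_\lambda(u).
\]

\begin{theorem}\label{thm:B}
Let $d\ge1$, $\alpha\in(0,1)$, $K>0$, $-\infty<S<T<\infty$, $b=0$, and $c=0$. There are $\delta_0,\kappa>0$, depending only on $d,\alpha,K,T-S$, with the following property. For every $\delta\in(0,\delta_0)$ and each assertion below, one can find $a$ satisfying Assumption \ref{ass} and a nonzero $u\in\kC$ for which the assertion holds with $f=Pu+\lambda^2u$.

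$(i)$ For $\lambda=0$, the function $u$ vanishes for $t\le S$, and
\[
\cJ_0(u)\ge\kappa\,\delta^{-\theta_2}\big([f]_\alpha+\|f\|+\|u\|\big).
\]

$(ii)$ For any given $\lambda\ge0$ and $Q>0$,
\[
\cJ_\lambda(u)\ge\kappa\,\delta^{-\theta_1}\big([f]_\alpha+\lambda^\alpha\|f\|+Q\|u\|\big).
\]

$(iii)$ For any given $\lambda\in[1,\kappa\delta^{-\theta_0}]$,
\[
\cJ_\lambda(u)\ge\kappa\,\delta^{-\theta_1}\big(\delta^{-\theta_0}/\lambda\big)^{2+\alpha}\big([f]_\alpha+\lambda^\alpha\|f\|\big).
\]
\end{theorem}

\begin{remark}
It follows that assertions $(i)$ and $(iv)$ of \cite[Theorem 1.6]{DY} hold with an exponent $\theta$ if and only if $\theta\ge\theta_2$. The exponent $\theta_1$ cannot be lowered in Theorem \ref{thm:A} $(i)$, whatever the coefficient of $\|u\|$, nor in Theorem \ref{thm:A} $(ii)$, whatever the threshold for $\lambda$. For this exponent, the threshold has the optimal order $\delta^{-\theta_0}$. Finally, uniqueness in Theorem \ref{thm:A} $(iii)$ fails if $c+\lambda^2\equiv0$.
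\end{remark}

We now drop Assumption \ref{ass}.

\begin{definition}
A measurable function $g$ on $\RT$ is \emph{admissible} if $g(t,\cdot)$ is continuous for each $t$, $g(\cdot,0)\in L_{1,\mathrm{loc}}(-\infty,T)$, and $\ho_g(1)<\infty$.
\end{definition}

\begin{theorem}\label{thm:C}
Let $a,b,c,f$ be admissible, $a\ge I$, and $c\ge0$. There are absolute constants $N,\eps_0>0$ for which the following holds.

$(i)$ If $u\in\cC^2$ and $\cL u=f$, then for every $r>0$,
\begin{align*}
&\osc_rD_v^2u+r^{-2}\sup_{|y|\le r^3}\|u(\cdot,\cdot+y,\cdot)-u\|\\
&\qquad\le N\big(\ho_f(r)+\|D_v^2u\|\,\ho_a(r)+\|D_vu\|\,\ho_b(r)+\|u\|\,\ho_c(r)\big).
\end{align*}

$(ii)$ If, in addition, $R>0$ is so small that $\ho_a(R)+R\,\ho_b(R)\le\eps_0$, then
\[
\|D_v^2u\|+R^{-1}\|D_vu\|\le N\big(\ho_f(R)+\|u\|\,\ho_c(R)+R^{-2}\|u\|\big).
\]
The term $R^{-2}\|u\|$ may be omitted when $c\ge R^{-2}$.

$(iii)$ If $c\ge\nu$ for a constant $\nu>0$ and $f$ is bounded, then $\cL u=f$ has exactly one solution $u\in\cC^2$, and $\nu\|u\|\le\|f\|$.
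\end{theorem}

\begin{corollary}[Schauder estimate without upper bounds]\label{cor:D}
Let $a,b,c,f$ be admissible and have finite seminorms $[\,\cdot\,]_\alpha$. Suppose that $a\ge\delta I$ with $\delta\in(0,1]$ and that $c\ge0$. Let $\Theta>0$ satisfy
\[
\Theta\ge\big(\delta^{\frac\alpha6-1}[a]_\alpha\big)^{\frac1\alpha}+\big(\delta^{\frac\alpha6-\frac12}[b]_\alpha\big)^{\frac1{1+\alpha}}+\big(\delta^{\frac\alpha6}[c]_\alpha\big)^{\frac1{2+\alpha}} .
\]
Then every solution $u\in\cC^2$ of $\cL u=f$ satisfies
\begin{equation}\label{eq:D1}
[u]_{2+\alpha}\le N(\alpha)\big(\delta^{-1-\alpha/3}[f]_\alpha+\delta^{-1-\alpha/2}\Theta^{2+\alpha}\|u\|\big).
\end{equation}
Moreover, there is $N_0=N_0(\alpha)$ such that, if $c\ge(N_0\Theta)^2$, then
\begin{equation}\label{eq:D2}
[u]_{2+\alpha}\le N(\alpha)\,\delta^{-1-\alpha/3}\big([f]_\alpha+[c]_\alpha\|u\|\big).
\end{equation}
\end{corollary}

\subsection{Related works}

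We group the earlier results by the feature that is relevant here.

\textit{Parabolic equations with time irregular coefficients.} Brandt \cite{Br} obtained Schauder estimates without regularity in time by applying the maximum principle to finite differences of the solution; see also Knerr \cite{Kn}. Krylov and Priola \cite{KP10} allowed the lower-order coefficients to grow.

\textit{Schauder estimates for KFP equations.} Global estimates were proved in \cite{Lu}, \cite{Pr}, and \cite{IM}. Coefficients measurable in time are treated in \cite{CHM}, \cite{BB}, \cite{HW}, \cite{DY}, and \cite{LPP}. The last paper covers more general Kolmogorov operators, and in the kinetic case with zero initial data its estimates are equivalent to those of \cite{DY}. The leading coefficients are bounded in all these works. The power $[a]_\alpha^{1+2/\alpha}$ in \eqref{eq:D1} already appears in the interior estimate of Henderson and Wang \cite{HW}, with a constant depending on $d$ and on both ellipticity bounds. They also explain why Brandt's argument is hard to adapt to kinetic equations. Farkas and Lorenzi \cite{FL} allow unbounded diffusion coefficients that are differentiable and independent of time.

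\textit{Weaker regularity of the data.} Bounded Dini continuous coefficients are considered in \cite{PRS} and, with measurable dependence on time, in \cite{BBS}. Dong and Wang \cite{DW} showed that regularity in $x$ cannot be dropped altogether, which disproved a conjecture from \cite{HW}. For merely measurable coefficients, see the recent H\"older and Aleksandrov estimates in \cite{HZ} and \cite{LMM}, which do not concern the continuity of $D_v^2u$.

\textit{Constants independent of the upper bound.} Krylov and Priola \cite{KP17} discovered that, for nondegenerate equations with $a=a(t)$, the Schauder constants depend neither on the dimension nor on the upper bound of $a$. Marino, Menozzi, and Priola \cite{MMP} proved that the estimates for degenerate Kolmogorov operators keep their constants when a nonnegative diffusion depending only on time is added. Both arguments use invariance under spatial translations.

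\subsection{Novelties of the present work}

To our knowledge, no admissible value of the exponent in \cite{DY} had been identified as optimal, and Theorems \ref{thm:A} and \ref{thm:B} are the first to determine it. Corollary \ref{cor:D} extends the phenomenon found in \cite{KP17} and \cite{MMP} to coefficients that depend on all variables. For the operator $\cL$, Theorem \ref{thm:C} improves on the estimates of $D_v^2u$ in $(x,v)$ from \cite{BBS} in three respects: the coefficients may be unbounded, the Dini condition is needed only on average in time, and the constants are absolute.

\subsection{Strategy of the proof}

For the upper bounds, we do not freeze the coefficients at a point, since the Gaussian kernel of the frozen operator spreads at a rate governed by the upper bound of $a$. Instead, we write $a=\Pi+(a-\Pi)$, where $\Pi$ is the orthogonal projection onto a subspace of dimension at most three. We start from a finite difference of $u$ at time $t_0$ and let it evolve backward in time under the Kolmogorov operator with diffusion $\Pi$. This gives a function
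\[
G(t,\xi)=\int u(t,\xi+\zeta)\,\cK_{t_0-t}(\zeta)\,d\zeta .
\]
It solves a KFP equation with the nonnegative diffusion $a(t,\xi)-\Pi$, and the right-hand side involves only increments of the data. The maximum principle, which is insensitive to the size of the coefficients, then bounds the finite difference. The use of the maximum principle for differences goes back to \cite{Br}, and the idea that surplus diffusion is harmless comes from \cite{KP17}. Testing against kernels with vanishing moments is in the spirit of the Littlewood-Paley approach of \cite{HWZ}.

For the lower bounds, the exponent $\theta_1$ is obtained by scaling. The exponent $\theta_2$ requires a bounded solution, with data of unit size, that oscillates by a fixed amount at the very small scale where $a$ changes by $\delta$. To produce one, we construct a coefficient $a(t,x)$ for which two trajectories of the Langevin process, started at a fixed distance, stay apart at all larger time scales with high probability.

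\subsection{Additional notation and remarks}

We write $P_0=Y-\Delta_v$. Bounded functions with $[g]_\alpha<\infty$ become admissible after a change on a null set of times, and we always make this change.

\begin{remark}
If the $C^{\alpha/3,\alpha}_{x,v}$ seminorm of $g(t,\cdot)$ belongs to $L_q(-\infty,T)$ with $q>2/\alpha$, then $\ho_g(r)\le Nr^{\alpha-2/q}$ by H\"older's inequality. For such data, Theorem \ref{thm:C} bounds $[u]_{2+\alpha-2/q}$. The supremum over $\xi$ in $\omega_g$ is taken inside the time integral, so our hypothesis is not a mean oscillation condition in $(x,v)$.
\end{remark}

\begin{remark}
Theorem \ref{thm:B} also shows that both powers of $\delta$ in \eqref{eq:D1} are attained when $[a]_\alpha$ is of order $\delta^{-1}$. We make no claim about the optimality of the contributions of $b$ and $c$ to $\Theta$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec2} collects elementary lemmas, and Section \ref{sec3} contains the main estimate. Theorem \ref{thm:C} and Corollary \ref{cor:D} are proved in Section \ref{sec4}, Theorem \ref{thm:A} in Section \ref{sec5}, and Theorem \ref{thm:B} in Section \ref{sec6}. The appendix states what we use from \cite{DY}.

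\section{Auxiliary results}\label{sec2}

We denote
\[
\sigma_g(h)=h\int_h^\infty\omega_g(\tau)\tau^{-2}\,d\tau\le\ho_g(h).
\]

\begin{lemma}\label{lem:mod}
Let $g$ be admissible.

$(i)$ The function $\ho_g$ is nondecreasing, $\ho_g(2h)\le2\ho_g(h)$, $\ho_g(0+)=0$, and
\[
\sum_{j\ge0}2^{-j}\omega_g(2^jh)\le8\sigma_g(h),\qquad \sum_{j\ge0}\sigma_g(2^{-j}h)\le2\ho_g(h).
\]

$(ii)$ For all $r>0$,
\[
|g(t,\xi+\zeta)-g(t,\xi)|\le(1+|\zeta|_*^3/r^3)\osc_rg(t).
\]
Moreover, $|g(t,\xi)|\le m(t)(1+|\xi|)$ for some $m\in L_{1,\mathrm{loc}}(-\infty,T)$.
\end{lemma}

\begin{proof}
$(i)$ The first three claims follow from
\[
\ho_g(h)=\int_0^\infty\min\{\tau,h\}\,\omega_g(\tau)\tau^{-2}\,d\tau=\int_0^h\sigma_g(\tau)\,\frac{d\tau}\tau .
\]
Since $r^2\omega_g(r)$ is nondecreasing, we have $\omega_g(r)\le8r\int_r^{2r}\omega_g(\tau)\tau^{-2}\,d\tau$. Since $\sigma_g(r)/r$ is nonincreasing, we have $\sigma_g(r)\le2\int_{r/2}^r\sigma_g(\tau)\tau^{-1}\,d\tau$. It remains to sum these bounds.

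$(ii)$ Divide the segment from $\xi$ to $\xi+\zeta$ into $n=\lceil|\zeta|_*^3/r^3\rceil$ equal parts, and use $|\zeta/n|_*\le n^{-1/3}|\zeta|_*$. For the last claim, note that $|\xi/n|_*\le1$ if $n\ge8|\xi|$, and that $\osc_1g(t)$ is locally integrable by $(i)$.
\end{proof}

\begin{lemma}\label{lem:int}
For $u\in\cC^2$ and $R,\lambda>0$,
\begin{equation}\label{eq:int1}
\|D_vu\|\le R^{-1}\osc_Ru+R\|D_v^2u\|,\qquad \|D_v^2u\|\le2R^{-2}\osc_Ru+\osc_RD_v^2u,
\end{equation}
and, with an absolute constant $N$,
\begin{equation}\label{eq:int2}
\lambda^\alpha\|D_v^2u\|+\lambda[D_vu]_\alpha+\lambda^{1+\alpha}\|D_vu\|+\lambda^2[u]_\alpha\le N\big([u]_{2+\alpha}+\lambda^{2+\alpha}\|u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula along lines in the $v$ variable gives \eqref{eq:int1}. In \eqref{eq:int2}, we may take $\lambda=1$ by scaling. Let $B=[u]_{2+\alpha}+\|u\|$. Then $\|D_v^2u\|+\|D_vu\|\le NB$ by \eqref{eq:int1}. For $r\le1$,
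\[
\osc_ru\le r\|D_vu\|+r^{2+\alpha}[u]_x\le NBr .
\]
We apply the first inequality in \eqref{eq:int1}, with $R=r$, to $u(\cdot,\cdot+y,\cdot)-u$, where $|y|\le r^3$. This yields
\[
\osc_rD_vu\le2r^{1+\alpha}[u]_x+3r\|D_v^2u\|\le NBr .
\]
For $r\ge1$, both oscillations are at most $NB$.
\end{proof}

The next lemma is a standard maximum principle (cf. \cite{KP10}). We prove it because the coefficients are only integrable in time.

\begin{lemma}\label{lem:max}
Let $W$ be bounded on $[S,t_0]\times\bR^{2d}$, and let $W,D_xW,D_vW,D_v^2W$ be continuous there. Let $A,b,c,g$ be measurable in $t$, continuous in $\xi$, and satisfy
\[
A\ge0,\qquad c\ge\nu,\qquad |A|+|b|+|c|\le m(t)(1+|\xi|),\qquad |g|\le\gamma(t),
\]
where $\nu\in\bR$ and $m,\gamma\in L_1(S,t_0)$. Suppose that, for each $\xi$, the function $W(\cdot,\xi)$ is absolutely continuous and
\[
\partial_tW=v\cdot D_xW+A:D_v^2W-b\cdot D_vW-cW+g .
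\]
Then
\[
\sup|W(t_0,\cdot)|\le e^{-\nu(t_0-S)}\sup|W(S,\cdot)|+\int_S^{t_0}e^{-\nu(t_0-t)}\gamma(t)\,dt .
\]
\end{lemma}

\begin{proof}
Multiplying $W$ by $e^{\nu t}$, we reduce to $\nu=0$. Let $\mathcal A=v\cdot D_x+A:D_v^2-b\cdot D_v$ and $\Psi=1+|\xi|^2$. Then $\mathcal A\Psi\le m_1(t)\Psi$ with $m_1=N(d)(1+m)$. For $\eps>0$, the function
\[
W_\eps=W-\sup|W(S,\cdot)|-\int_S^t\gamma-\eps\Psi\exp\int_S^tm_1
\]
satisfies $\partial_tW_\eps\le\mathcal AW_\eps-cW$. It is negative for $t=S$ and for $\xi$ outside some closed ball $B$.

The map $t\mapsto W_\eps(t,\cdot)\in C(B)$ is an indefinite Bochner integral. Hence it is differentiable almost everywhere, and $\phi(t)=\max_BW_\eps(t,\cdot)$ is absolutely continuous. For almost every $t$ with $\phi(t)>0$, at a maximum point $\xi_t$ we have $\mathcal AW_\eps\le0$ and $W>0$. Therefore $\phi'(t)\le\partial_tW_\eps(t,\xi_t)\le0$. As $\phi(S)<0$, this gives $\phi\le0$. Let $\eps\to0$ and repeat the argument for $-W$.
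\end{proof}

Suppose now that $a,b,c,f$ are admissible, $u\in\cC^2$, and $\cL u=f$. We set
\begin{align*}
\Omega(t,r)&=\osc_rf(t)+\|D_v^2u\|\osc_ra(t)+\|D_vu\|\osc_rb(t)+\|u\|\osc_rc(t),\\
\omega&=\omega_f+\|D_v^2u\|\,\omega_a+\|D_vu\|\,\omega_b+\|u\|\,\omega_c .
\end{align*}
We define $\sigma$ and $\ho$ by the same linear combination as $\omega$. With $\xi'=\xi+\zeta$ and the argument $t$ omitted on the right, let
\begin{align*}
\cE_u(t,\xi,\zeta)&=f(\xi')-f(\xi)+(a(\xi')-a(\xi)):D_v^2u(\xi')\\
&\quad-(b(\xi')-b(\xi))\cdot D_vu(\xi')-(c(\xi')-c(\xi))u(\xi').
\end{align*}
Finally, let $u_\eps$ be the mollification of $u$ in $x$ alone, with a smooth even probability density $\eta_\eps$ supported in $\{|y|\le\eps^3\}$.

\begin{lemma}\label{lem:moll}
$(i)$ The functions $u_\eps,D_xu_\eps,D_vu_\eps,D_v^2u_\eps$ are bounded and continuous. For each $\xi$, the function $u_\eps(\cdot,\xi)$ is locally absolutely continuous, and
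\[
\cL u_\eps=f+g_\eps,\qquad |g_\eps(t,\xi)|\le\Omega(t,\eps),
\]
with $g_\eps$ continuous in $\xi$. Moreover, $\int_S^{t_0}\Omega(t,\eps)\,dt\to0$ as $\eps\to0$ whenever $-\infty<S<t_0<T$.

$(ii)$ If $a\ge0$, $c\ge\nu$, and $f$ is bounded, then
\begin{equation}\label{eq:maxu}
\sup|u(t_0,\cdot)|\le e^{-\nu(t_0-S)}\sup|u(S,\cdot)|+\int_S^{t_0}e^{-\nu(t_0-t)}\sup|f(t,\cdot)|\,dt .
\end{equation}
In particular, $\nu\|u\|\le\|f\|$ if $\nu>0$.
\end{lemma}

\begin{proof}
Mollification in $x$ commutes with $Y$. Thus the equation holds in the sense of distributions with $g_\eps=\int\cE_u(t,\xi,(y,0))\eta_\eps(y)\,dy$. It expresses $\partial_tu_\eps$ as a function that is continuous in $\xi$ and, by Lemma \ref{lem:mod} $(ii)$, locally dominated by an integrable function of $t$. Letting the test function concentrate at a given $\xi$, we get the absolute continuity. Covering $(S,t_0)$ by intervals of length $\eps^2$, we find
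\[
\int_S^{t_0}\Omega(t,\eps)\,dt\le(t_0-S+\eps^2)\,\omega(\eps),
\]
and $\omega(\eps)\le8\ho(\eps)\to0$. For $(ii)$, apply Lemma \ref{lem:max} to $u_\eps$ and let $\eps\to0$. The last claim follows as $S\to-\infty$.
\end{proof}

\section{Estimate of finite differences}\label{sec3}

In this section, $a\ge I$, $c\ge0$, and $u,\Omega,\omega,\sigma$ are as above. All constants $N$ are absolute.

\begin{definition}
A \emph{difference of step $h$} is a finite family of numbers $\mu_j$ and points $\zeta_j=(y_j,w_j)\in E\times E$, where $E\subset\bR^d$ is a subspace of dimension $n\in\{1,2,3\}$, such that
\[
|\zeta_j|_*\le h,\qquad \sum_j|\mu_j|\le1,\qquad \sum_j\mu_j=0 .
\]
It is \emph{of third order} if $\sum_j\mu_jp(w_j)=0$ for every polynomial $p$ of degree at most two.
\end{definition}

\begin{proposition}\label{prop:diff}
Let $(\mu_j,\zeta_j)$ be a difference of step $h$. Assume that either

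(a) it is of third order, or

(b) $c\ge h^{-2}$.

\noindent Then, for all $(t_0,\xi)\in\RT$,
\[
\Big|\sum_j\mu_ju(t_0,\xi+\zeta_j)\Big|\le Nh^2\sigma(h).
\]
\end{proposition}

The proof uses Kolmogorov's kernel on $E\times E$,
\[
\Gamma_s(y,w)=\Big(\frac{\sqrt3}{2\pi s^2}\Big)^n\exp\Big(-\frac{3|y-sw/2|^2}{s^3}-\frac{|w|^2}{4s}\Big),\qquad s>0 .
\]
It is a probability density and solves $\partial_s\Gamma=\Delta_w\Gamma-w\cdot D_y\Gamma$. Hence
\[
\cK_s(y,w)=\sum_j\mu_j\Gamma_s(y-y_j-sw_j,\,w-w_j)
\]
satisfies
\begin{equation}\label{eq:K}
\partial_s\cK=\Delta_w\cK-w\cdot D_y\cK,\qquad \int\cK_s\,d\zeta=0,\qquad \int|\cK_s|\,d\zeta\le1 .
\end{equation}
All integrals in $\zeta$ are over $E\times E$.

\begin{lemma}\label{lem:ker}
Let $r=\max\{h,\sqrt s\}$. Then
\[
\int(1+|\zeta|_*^3/r^3)\,|\cK_s(\zeta)|\,d\zeta\le N .
\]
For a difference of third order, the bound improves to $N(h/r)^3$.
\end{lemma}

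\begin{proof}
By the dilation $(s,y,w)\mapsto(s/r^2,y/r^3,w/r)$, we may assume that $r=1$. Then $s,h\le1$, and the first bound holds because the moments of $\Gamma_s$ are bounded for $s\le1$. This also proves the second bound if $h=1$.

It remains to consider $h<1=s$. For fixed $\zeta=(y,w)$, let $p$ be the second-order Taylor polynomial at the origin of $w'\mapsto\Gamma_1(y-w',w-w')$. Then
\[
|\Gamma_1(y-y_j-w_j,w-w_j)-p(w_j)|\le N(|y_j|+|w_j|^3)e^{-|\zeta|^2/N}\le Nh^3e^{-|\zeta|^2/N}.
\]
Since $\sum_j\mu_jp(w_j)=0$, we obtain $|\cK_1(\zeta)|\le Nh^3e^{-|\zeta|^2/N}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
\textbf{Step 1: the averaged equation.} For $t<t_0$, put $s=t_0-t$, $r=\max\{h,\sqrt s\}$, and
\[
G(t,\xi)=\int u_\eps(t,\xi+\zeta)\cK_s(\zeta)\,d\zeta .
\]
By Lemma \ref{lem:moll}, $G$ has the regularity required in Lemma \ref{lem:max} on compact subintervals of $(-\infty,t_0)$. Also,
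\[
G(t,\xi)\to\sum_j\mu_ju_\eps(t_0,\xi+\zeta_j)\quad\text{as }t\uparrow t_0 .
\]
Let $\Pi$ be the orthogonal projection onto $E$. By \eqref{eq:K} and integration by parts,
\[
\partial_tG=\int\big(\partial_tu_\eps-w\cdot D_xu_\eps-\Pi:D_v^2u_\eps\big)(t,\xi+\zeta)\,\cK_s(\zeta)\,d\zeta .
\]
We substitute the equation for $u_\eps$ at the point $(t,\xi+\zeta)$. Its transport term is $(v+w)\cdot D_xu_\eps$, so the terms with $w\cdot D_xu_\eps$ cancel. Since $\int\cK_s\,d\zeta=0$, we arrive at
\begin{equation}\label{eq:G}
\partial_tG=v\cdot D_xG+(a-\Pi):D_v^2G-b\cdot D_vG-cG+g .
\end{equation}
Here $a,b,c$ are evaluated at $(t,\xi)$, and
\[
g(t,\xi)=\int\big(\cE_{u_\eps}(t,\xi,\zeta)+g_\eps(t,\xi+\zeta)\big)\cK_s(\zeta)\,d\zeta .
\]

\textbf{Step 2: the maximum principle.} Mollification does not increase the norms of $u$, $D_vu$, and $D_v^2u$. Hence, by Lemma \ref{lem:mod} $(ii)$,
\[
|\cE_{u_\eps}(t,\xi,\zeta)|\le(1+|\zeta|_*^3/r^3)\,\Omega(t,r).
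\]
Let $\nu=0$ in case (a) and $\nu=h^{-2}$ in case (b). In the latter case, $e^{-\nu s}\le N(h/r)^3$. So, in both cases, Lemma \ref{lem:ker} gives
\begin{align*}
e^{-\nu s}|g(t,\xi)|&\le N(h/r)^3\,\Omega(t,r)+\Omega(t,\eps),\\
e^{-\nu s}|G(t,\xi)|&\le N(h/r)^3\|u\| .
\end{align*}
Since $a-\Pi\ge0$, Lemma \ref{lem:max} applies to \eqref{eq:G} on $[S,t']$ for $S<t'<t_0$. We let $t'\uparrow t_0$, then $\eps\to0$, and then $S\to-\infty$. The result is
\[
\Big|\sum_j\mu_ju(t_0,\xi+\zeta_j)\Big|\le N\int_0^\infty(h/r)^3\,\Omega(t_0-s,r)\,ds .
\]

\textbf{Step 3: summation.} The interval $s\le h^2$ contributes at most $h^2\omega(h)$ to the integral. For $j\ge1$ and $4^{j-1}h^2<s\le4^jh^2$, the integrand is at most $8^{1-j}\Omega(t_0-s,2^jh)$. This interval therefore contributes at most $8h^22^{-j}\omega(2^jh)$. By Lemma \ref{lem:mod} $(i)$, the sum is at most $64h^2\sigma(h)$.
\end{proof}

\section{Proof of Theorem \ref{thm:C} and Corollary \ref{cor:D}}\label{sec4}

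\begin{proof}[Proof of Theorem \ref{thm:C}]
\textbf{Proof of $(i)$.} The points $(y,0)$ and $(0,0)$ with weights $\pm1/2$ form a difference of third order. Thus Proposition \ref{prop:diff} gives the estimate of the increments in $x$.

Next, fix a unit vector $e\in\bR^d$, and let
\[
Q_hu(t,x,v)=h^{-2}\big(u(t,x,v+he)-2u(t,x,v)+u(t,x,v-he)\big).
\]
The expression $h^2(Q_hu-Q_{h/2}u)$ is the centered fourth difference of $u$ with increment $he/2$. By Proposition \ref{prop:diff}, $\|Q_hu-Q_{h/2}u\|\le N\sigma(h)$. We sum over $h=2^{-j}r$, $j\ge0$, and use Lemma \ref{lem:mod} $(i)$ to get
\[
\|Q_ru-e\cdot(D_v^2u)e\|\le N\ho(r).
\]
Let $\zeta=(y,w)$ and $|\zeta|_*\le r$. Then
\[
\tfrac18r^2\big(Q_ru(t,\xi+\zeta)-Q_ru(t,\xi)\big)
\]
is a difference of step $2r$, with $E$ spanned by $e,y,w$. It is of third order because $Q_r$ maps quadratic polynomials in $v$ to constants. Hence $\osc_rQ_ru\le N\sigma(2r)\le N\ho(r)$. Combining the two bounds and taking the supremum over $e$, we obtain $\osc_rD_v^2u\le N\ho(r)$.

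\textbf{Proof of $(ii)$.} Let $U=\|D_v^2u\|+R^{-1}\|D_vu\|$, which is finite. By \eqref{eq:int1} and $(i)$,
\[
U\le5R^{-2}\osc_Ru+N\ho(R).
\]
In general, $\osc_Ru\le2\|u\|$. If $c\ge R^{-2}$, case (b) of Proposition \ref{prop:diff} gives $R^{-2}\osc_Ru\le N\ho(R)$ instead. Finally,
\[
\ho(R)\le\ho_f(R)+\|u\|\,\ho_c(R)+\eps_0U,
\]
and the last term is absorbed if $\eps_0$ is a small absolute constant.

\textbf{Proof of $(iii)$.} Uniqueness and the bound on $\|u\|$ follow from Lemma \ref{lem:moll} $(ii)$. For existence, let $m$ be a common majorant for $a,b,c$ as in Lemma \ref{lem:mod} $(ii)$. Let $\pi_n$ be the nearest point projection of $\bR^{2d}$ onto $\{|x|\le n\}\times\{|v|\le n\}$. For $g=a,b,c,f$ and for $t>-n$ with $m(t)\le n$, let $g_n(t,\cdot)$ be the mollification of $g(t,\pi_n(\cdot))$ at scale $1/n$. For all other $t$, put $(a_n,b_n,c_n,f_n)=(I,0,\nu,0)$. Then
\[
a_n\ge I,\qquad c_n\ge\nu,\qquad \|f_n\|\le\|f\|,\qquad \osc_rg_n(t)\le\osc_rg(t).
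\]
The new data are bounded and Lipschitz in $\xi$. So the corresponding operator $\cL_n$ satisfies Assumption \ref{ass} with constants depending on $n$.

By Theorem \ref{thm:DY} $(ii)$, for some large $\beta=\beta(n)>0$ there is $\widetilde u_n\in\kC$ with $(\cL_n+\beta)\widetilde u_n=e^{-\beta t}f_n$. By \eqref{eq:maxu}, it vanishes for $t\le-n$. Thus $u_n=e^{\beta t}\widetilde u_n$ solves $\cL_nu_n=f_n$ and belongs to $\cC^2$ on $\bR^{1+2d}_{T'}$ for every finite $T'\le T$.

The estimates already proved are uniform in $n$ and $T'$. They show that $u_n$, $D_vu_n$, and $D_v^2u_n$ are uniformly bounded, and that $u_n$ and $D_v^2u_n$ have a common modulus of continuity in $\xi$. By the equation, the mollifications in $x$ satisfy
\[
|\partial_t(u_n)_\eps|\le N_\eps(1+m(t))(1+|\xi|)
\]
with $N_\eps$ independent of $n$. Hence the $u_n$ are locally equicontinuous in all variables, and a subsequence converges locally uniformly to some $u$. The derivatives $D_vu_n$ and $D_v^2u_n$ also converge locally uniformly, since difference quotients of $u_n$ approximate them uniformly in $n$. Thus $u\in\cC^2$. For almost every $t$, we have $g_n(t,\cdot)\to g(t,\cdot)$ locally uniformly. By dominated convergence, $\cL u=f$.
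\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
First, suppose that $\delta=1$, and put $R=(N_0\Theta)^{-1}$. By \eqref{eq:holdermod}, we have $\ho_a(R)+R\,\ho_b(R)\le\eps_0$ if $N_0=N_0(\alpha)\ge1$ is large. Theorem \ref{thm:C} $(ii)$ gives
\[
\Theta^\alpha\|D_v^2u\|+\Theta^{1+\alpha}\|D_vu\|\le N(\alpha)\big([f]_\alpha+[c]_\alpha\|u\|+\Theta^{2+\alpha}\|u\|\big),
\]
without the last term if $c\ge(N_0\Theta)^2$. By Theorem \ref{thm:C} $(i)$,
\[
[u]_{2+\alpha}\le N(\alpha)\big([f]_\alpha+\Theta^\alpha\|D_v^2u\|+\Theta^{1+\alpha}\|D_vu\|+[c]_\alpha\|u\|\big).
\]
Since $[c]_\alpha\le\Theta^{2+\alpha}$, both estimates follow.

For general $\delta$, let $g^\delta(t,x,v)=g(t,\sqrt\delta\,x,\sqrt\delta\,v)$. Then $u^\delta$ solves the equation with the data
\begin{equation}\label{eq:scal}
\delta^{-1}a^\delta\ge I,\qquad \delta^{-1/2}b^\delta,\qquad c^\delta,\qquad f^\delta .
\end{equation}
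We have $\delta^{1/2}|\zeta|_*\le|\sqrt\delta\,\zeta|_*\le\delta^{1/6}|\zeta|_*$. Therefore
\[
[g^\delta]_\alpha\le\delta^{\alpha/6}[g]_\alpha,\qquad [u]_{2+\alpha}\le\delta^{-1-\alpha/2}[u^\delta]_{2+\alpha}.
\]
It remains to apply the case $\delta=1$ to $u^\delta$, with the same $\Theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec5}

Since $\theta_0>1/2$, Assumption \ref{ass} allows us to use Corollary \ref{cor:D} with
\[
\Theta=N(\alpha,K,L)\,\delta^{-\theta_0}.
\]
Adding a constant to $c$ does not affect this choice. To compare $\cL$ with $P_0$, we write
\[
P_0u=\cL u+\mathcal Ru,\qquad \mathcal Ru=(a-I):D_v^2u-b\cdot D_vu-cu .
\]
By the product rule and \eqref{eq:int2}, for any $\lambda\ge1$,
\begin{equation}\label{eq:R}
[\mathcal Ru]_\alpha+\lambda^\alpha\|\mathcal Ru\|\le N(d)\,\delta^{-1}\big(1+K\lambda^{-\alpha}+L\lambda^{-1}\big)\big([u]_{2+\alpha}+\lambda^{2+\alpha}\|u\|\big).
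\end{equation}
Below, $\lambda_1$ is the constant from Theorem \ref{thm:DY}.

\textbf{Proof of $(i)$.} Let $f=\cL u$. We apply \eqref{eq:D1} to $(\cL+L)u=f+Lu$ and use \eqref{eq:theta}. This shows that $[u]_{2+\alpha}$ is finite and
\[
[u]_{2+\alpha}\le N\delta^{1-\theta_1}\big([f]_\alpha+[u]_\alpha\big)+N\delta^{1-\theta_2}\|u\| .
\]
By \eqref{eq:int2}, $[u]_\alpha\le N(\mu^{-2}[u]_{2+\alpha}+\mu^\alpha\|u\|)$ for every $\mu>0$. We take $\mu^2$ to be a large multiple of $\delta^{1-\theta_1}$ and absorb the first term. Since $(\theta_1-1)(1+\alpha/2)\le2<\theta_2-1$, we get
\begin{equation}\label{eq:spat}
[u]_{2+\alpha}\le N\big(\delta^{1-\theta_1}[f]_\alpha+\delta^{1-\theta_2}\|u\|\big).
\end{equation}
By Theorem \ref{thm:DY} $(i)$ and \eqref{eq:R} with $\lambda=1$,
\[
\cM_0(u)\le N\big([f]_\alpha+[\mathcal Ru]_\alpha+\|u\|\big)\le N[f]_\alpha+N\delta^{-1}\big([u]_{2+\alpha}+\|u\|\big).
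\]
Together with \eqref{eq:spat}, this proves $(i)$.

\textbf{Proof of $(ii)$.} Choose $\widetilde\lambda_0$ so large that every $\lambda\ge\widetilde\lambda_0\delta^{-\theta_0}$ satisfies
\[
\lambda\ge\max\{\lambda_1,L,K^{1/\alpha}\},\qquad \lambda^2\ge2\max\{L,(N_0\Theta)^2\}.
\]
Then $c+\lambda^2\ge\lambda^2/2$. By Lemma \ref{lem:moll} $(ii)$, $\lambda^2\|u\|\le2\|f\|$, and hence $[c]_\alpha\|u\|\le\|f\|$. Now \eqref{eq:D2} yields
\[
[u]_{2+\alpha}+\lambda^{2+\alpha}\|u\|\le N(\alpha)\,\delta^{1-\theta_1}\big([f]_\alpha+\lambda^\alpha\|f\|\big).
\]
Since $P_0u+\lambda^2u=f+\mathcal Ru$, the assertion follows from Theorem \ref{thm:DY} $(i)$ and \eqref{eq:R}.

\textbf{Proof of $(iii)$.} After the change of variables \eqref{eq:scal}, Theorem \ref{thm:C} $(iii)$ provides a unique solution $u\in\cC^2$. By Corollary \ref{cor:D}, $[u]_{2+\alpha}<\infty$. In view of \eqref{eq:R} and \eqref{eq:int2}, the function $F=P_0u+\mu^2u$ satisfies $\|F\|+[F]_\alpha<\infty$ for every $\mu$. For large $\mu$, Theorem \ref{thm:DY} $(ii)$ gives $\widetilde u\in\kC$ with $P_0\widetilde u+\mu^2\widetilde u=F$. By uniqueness in $\cC^2$, we have $u=\widetilde u\in\kC$.

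\textbf{Proof of $(iv)$.} Let $\beta=L+1$. By $(iii)$, the equation $(\cL+\beta)\widetilde u=e^{-\beta(t-S)}f$ has a solution in $\kC$. By \eqref{eq:maxu}, it vanishes for $t\le S$. Since $T$ is finite, $u=e^{\beta(t-S)}\widetilde u$ belongs to $\kC$, and $\cL u=f$. Uniqueness and the bound $\|u\|\le N(L,T-S)\|f\|$ also follow from \eqref{eq:maxu}. Finally, by Theorem \ref{thm:DY} $(i)$, \eqref{eq:R}, and \eqref{eq:int2},
\[
\cM_1(u)\le\cM_{\lambda_1}(u)\le N\big(\|f\|+[f]_\alpha\big)+N\delta^{-1}\big([u]_{2+\alpha}+\|u\|\big).
\]
We conclude by \eqref{eq:spat}. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec6}

Let $W$ be a one-dimensional Wiener process. Given a function $a_*(s,x)\ge1$ of $s\ge0$ and $x\in\bR$, we consider the system
\begin{equation}\label{eq:sde}
dX_s=V_s\,ds,\qquad dV_s=\sqrt{2a_*(s,X_s)}\,dW_s,\qquad X_0=0,\quad V_0=v_0 .
\end{equation}
Fix a smooth function $\psi:\bR\to[0,1]$ that equals $0$ on $[-1,1]$ and $1$ outside $(-2,2)$. For integers $k\ge2$, let
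\[
M_k=2^{\alpha k/3},\qquad R_k=8^kM_k,\qquad A_k=k^8M_k^2,\qquad J_k=\big[4^k,\,4^k(1+k^{-4})\big).
\]
For an integer $k_0\ge2$, define
\begin{equation}\label{eq:astar}
a_*(s,x)=1+\sum_{k\ge k_0}A_k1_{J_k}(s)\,\psi(x/R_k).
\end{equation}
Thus the diffusion is large only during short bursts, and only away from $x=0$. A slow trajectory never meets the bursts, while a fast one is accelerated by each of them. The coefficients of \eqref{eq:sde} are Lipschitz in $(x,v)$, locally uniformly in $s$, so the system has a unique strong solution.

\begin{lemma}\label{lem:two}
If $k_0=k_0(\alpha)$ is large enough, then $[a_*(s,\cdot)]_{C^{\alpha/3}(\bR)}\le1$ for all $s$. Moreover, for all $n\ge k_0$ and $s\in[2\cdot4^n,4^{n+1}]$:

$(i)$ if $v_0=0$, then $\bP(|X_s|\le R_n)\ge9/10$;

$(ii)$ if $v_0=v_*:=2^{k_0+2}M_{k_0}$, then $\bP(|X_s|\le2R_n)\le1/10$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $k_0$. For $s\in J_k$, the H\"older seminorm is at most $NA_kR_k^{-\alpha/3}\le Nk^82^{-\alpha k/3}$, which is at most $1$ for large $k$.

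Let $X^0_s=\sqrt2\int_0^sW_\tau\,d\tau$. By Chebyshev's inequality,
\begin{equation}\label{eq:free}
\bP\Big(\sup_{s\le4^{k+1}}|X^0_s|>R_k\Big)\le N64^kR_k^{-2}=NM_k^{-2}.
\end{equation}

$(i)$ Outside the union over $k\ge k_0$ of the events in \eqref{eq:free}, we have $a_*(s,X_s^0)=1$ for all $s$. By pathwise uniqueness up to a stopping time, $X=X^0$ there. The union has probability at most $1/10$ if $k_0$ is large.

$(ii)$ For $k\ge k_0$, consider the events
\[
F_k=\{|X_{4^k}|\ge3R_k\},\qquad D_k=\Big\{\sup_{s\le4^{k+1}}|V_s|\le k^32^kM_k\Big\}.
\]
Since $X_{4^{k_0}}=4R_{k_0}+X^0_{4^{k_0}}$, \eqref{eq:free} gives $\bP(F_{k_0}^c)\le NM_{k_0}^{-2}$. The process $V$ is a martingale, and $A_j|J_j|=j^44^jM_j^2$. Hence
\[
\bE V_{4^{k+1}}^2\le v_*^2+2\cdot4^{k+1}+2\sum_{j=k_0}^kj^44^jM_j^2\le Nk^44^kM_k^2 .
\]
By Doob's inequality, $\bP(D_k^c)\le Nk^{-2}$.

On $F_k\cap D_k$, for $s\in J_k$,
\[
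|X_s-X_{4^k}|\le|J_k|\,k^32^kM_k=R_k/k,
\]
and so $|X_s|\ge2R_k$. Therefore, on this event, $a_*(s,X_s)=1+A_k1_{J_k}(s)$ throughout $[4^k,4^{k+1})$. By the local property of stochastic integrals, for $s\in[4^k,4^{k+1}]$, the variable $X_s$ agrees almost surely on $F_k\cap D_k$ with
\[
\overline X_s=X_{4^k}+(s-4^k)V_{4^k}+\int_{4^k}^s(s-\tau)\sqrt{2+2A_k1_{J_k}(\tau)}\,dW_\tau .
\]
The last integral is Gaussian and independent of $(X_{4^k},V_{4^k})$. If $s\ge2\cdot4^k$, then $s-\tau\ge4^k/2$ on $J_k$, and its variance is at least
\[
2A_k|J_k|(4^k/2)^2=k^4R_k^2/2 .
\]
Since $R_{k+1}\le16R_k$, it follows that $\bP(|\overline X_s|<3R_{k+1})\le Nk^{-2}$. Consequently,
\[
\bP(|X_s|<3R_{k+1})\le\bP(F_k^c)+Nk^{-2},\qquad s\in[2\cdot4^k,4^{k+1}].
\]
For $s=4^{k+1}$, the left-hand side is $\bP(F_{k+1}^c)$. By induction, for $s\in[2\cdot4^n,4^{n+1}]$,
\[
\bP(|X_s|<3R_{n+1})\le NM_{k_0}^{-2}+N\sum_{k\ge k_0}k^{-2}.
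\]
This is at most $1/10$ for large $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
After a shift in time, we may assume that $S=-T<0$.

\textbf{Step 1: a common construction.} Let $\Theta>0$. Let $a_*(s,x)\ge1$ and $f_*(s,x)$ be piecewise constant in $s$, with finitely many pieces, and of class $C_b^\infty$ in $x$. Suppose that $f_*=0$ for large $s$ and
\[
\int_0^\infty\sup|f_*(s,\cdot)|\,ds\le1 .
\]
Define $a=\operatorname{diag}(a^{11},\delta,\dots,\delta)$ and $f$ by
\begin{align*}
a^{11}&=\delta\,a_*\big(-\Theta^2t,\Theta^3x_1/\sqrt\delta\big), & f&=\Theta^2f_*\big(-\Theta^2t,\Theta^3x_1/\sqrt\delta\big) &&\text{for }t<0,\\
a^{11}&=(2\delta)^{-1}, & f&=0 &&\text{for }t\ge0 .
\end{align*}
In each case below, $a$ satisfies Assumption \ref{ass} for small $\delta$. By Theorem \ref{thm:A} $(iv)$ with $c=\lambda^2$, there is $u\in\kC$ that solves $Pu+\lambda^2u=f$ and vanishes until $f$ becomes nonzero. By \eqref{eq:maxu}, $\|u\|\le1$.

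Since the data are smooth in $x$, the Feynman-Kac formula defines a solution with bounded continuous derivatives in $(x,v)$ (see, for instance, \cite{Fr}). By uniqueness, it coincides with $u$. Hence $u$ depends only on $(t,x_1,v_1)$, and after rescaling we obtain
\begin{equation}\label{eq:FK}
\phi(v_0):=u\big(0,0,\sqrt\delta\,\Theta^{-1}v_0e_1\big)=\int_0^\infty e^{-\lambda^2s/\Theta^2}\,\bE f_*(s,X_s)\,ds,
\end{equation}
where $X$ solves \eqref{eq:sde}.

Suppose we know that
\begin{equation}\label{eq:gap}
\phi(0)-\phi(\bar v)\ge\kappa_1
\end{equation}
for some $\bar v,\kappa_1>0$ depending only on $\alpha$. Then $\sup|\phi'|\ge\kappa_1/\bar v$, while $|\phi|\le1$. By \eqref{eq:int2} with a small parameter, $[\phi'']_{C^\alpha(\bR)}\ge\kappa(\alpha)$. Thus
\[
[D_{v_1v_1}u(0,0,\cdot)]_{C^\alpha(\bR^d)}\ge\kappa\,(\Theta/\sqrt\delta)^{2+\alpha}.
\]
As $D_v^2u$ is continuous, the same bound, with $\kappa/2$ in place of $\kappa$, holds at all small positive times. At these times, $Yu+\lambda^2u=(2\delta)^{-1}D_{v_1v_1}u$. So \eqref{eq:gap} implies
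\begin{equation}\label{eq:low}
\cJ_\lambda(u)\ge\kappa\,\delta^{-2-\alpha/2}\,\Theta^{2+\alpha}.
\end{equation}

\textbf{Step 2: proof of $(ii)$.} We use a version, truncated in time, of the first example in \cite{DW}. Take $a_*=1$, $f_*=1_{(0,1)}(s)\cos x$, and $\Theta=\max\{\lambda,Q^{1/(2+\alpha)}\}$. Then $X_s$ is Gaussian with mean $sv_0$ and variance $2s^3/3$. By \eqref{eq:FK},
\[
\phi(0)-\phi(1)\ge\int_0^1e^{-s-s^3/3}(1-\cos s)\,ds>0,
\]
so \eqref{eq:low} holds. On the other hand,
\[
[f]_\alpha+\lambda^\alpha\|f\|+Q\|u\|\le N\delta^{-\alpha/6}\Theta^{2+\alpha}.
\]
Since $2+\alpha/2-\alpha/6=\theta_1$, assertion $(ii)$ follows.

\textbf{Step 3: the example with variable coefficients.} Take
\[
\Theta=K^{1/\alpha}\delta^{-\theta_0},\qquad\text{so that}\qquad \Theta^\alpha=K\delta^{\alpha/6-2}.
\]
Let $n\ge k_0$ and $\ell=2^{-n}\Theta$, and suppose that
\begin{equation}\label{eq:ell}
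\ell\ge\max\big\{2\lambda,\ \min\{2,2T^{-1/2}\}\big\}.
\end{equation}
Let $a_*$ be given by \eqref{eq:astar} with the sum restricted to $k\le n$. This restriction does not affect the process for $s\le4^{n+1}$. Put
\[
f_*(s,x)=4^{-n}1_{(2\cdot4^n,\,3\cdot4^n)}(s)\big(1-\psi(x/R_n)\big).
\]

We check Assumption \ref{ass}. By Lemma \ref{lem:two},
\[
[a]_\alpha\le\delta\,(\Theta^3/\sqrt\delta)^{\alpha/3}=K\delta^{-1}.
\]
By \eqref{eq:ell}, $A_n\le N2^{\alpha n}\le N\Theta^\alpha$. Hence, for $t<0$ and small $\delta$,
\[
a^{11}\le\delta(1+A_n)\le N\delta^{\alpha/6-1}\le(2\delta)^{-1}.
\]

On the support of $f_*$, we have $\lambda^2s/\Theta^2\le3\lambda^2/\ell^2\le3/4$. By \eqref{eq:FK} and Lemma \ref{lem:two},
\[
\phi(0)\ge\tfrac9{10}e^{-3/4}>\tfrac4{10},\qquad \phi(v_*)\le\tfrac1{10}.
\]
Thus \eqref{eq:gap} holds. By \eqref{eq:low} and \eqref{eq:theta},
\begin{equation}\label{eq:low2}
\cJ_\lambda(u)\ge\kappa\,\delta^{-\theta_2}.
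\end{equation}
Finally, $f$ vanishes for $t\le-3\ell^{-2}$, and
\begin{equation}\label{eq:fsize}
\|f\|\le\ell^2,\qquad
[f]_\alpha\le N\ell^2\Big(\frac{\Theta^3}{\sqrt\delta\,R_n}\Big)^{\alpha/3}=N\ell^{2+\alpha}\big(\sqrt\delta\,M_n\big)^{-\alpha/3}.
\end{equation}

\textbf{Step 4: proof of $(i)$.} Let $\lambda=0$, and choose $n$ so that $2T^{-1/2}\le\ell<4T^{-1/2}$. For small $\delta$, we have $n\ge k_0$, and \eqref{eq:ell} holds. Since $3\ell^{-2}<T$, the function $u$ vanishes for $t\le S$. Moreover,
\[
M_n=(\Theta/\ell)^{\alpha/3}\ge\kappa\,\delta^{\alpha/18-2/3}\ge\kappa\,\delta^{-1/2}.
\]
By \eqref{eq:fsize}, $[f]_\alpha+\|f\|+\|u\|\le N$. Now $(i)$ follows from \eqref{eq:low2}.

\textbf{Step 5: proof of $(iii)$.} Let $1\le\lambda\le2^{-k_0-2}\Theta$, and choose $n$ so that $2\lambda\le\ell<4\lambda$. Then $n\ge k_0$, and \eqref{eq:ell} holds. By \eqref{eq:fsize} and $M_n\ge1$,
\[
[f]_\alpha+\lambda^\alpha\|f\|\le N\delta^{-\alpha/6}\lambda^{2+\alpha}.
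\]
Since $\theta_2-\alpha/6=\theta_1+(2+\alpha)\theta_0$, assertion $(iii)$ follows from \eqref{eq:low2}.
\end{proof}

\appendix
\section{Known results for bounded coefficients}

The following statements are special cases of parts $(i)$--$(iii)$ of \cite[Theorem 1.6]{DY}. We use the first to pass from regularity in $(x,v)$ to the quantities $\cM_\lambda$, and the second to construct solutions. Neither enters the a priori estimates in Theorem \ref{thm:C} and Corollary \ref{cor:D}.

\begin{theorem}[Dong and Yastrzhembskiy]\label{thm:DY}
$(i)$ There are $N=N(d,\alpha)$ and $\lambda_1=\lambda_1(d,\alpha)\ge1$ such that, for all $u\in\kC$ and $\lambda\ge\lambda_1$,
\begin{align*}
\cM_0(u)&\le N\big([P_0u]_\alpha+\|u\|\big),\\
\cM_\lambda(u)&\le N\big([P_0u+\lambda^2u]_\alpha+\lambda^\alpha\|P_0u+\lambda^2u\|\big).
\end{align*}

$(ii)$ Under Assumption \ref{ass}, if $\lambda$ is sufficiently large in terms of $d,\alpha,\delta,K,L$, then \eqref{eq:main} has a solution in $\kC$ for every $f$ with $\|f\|+[f]_\alpha<\infty$.
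\end{theorem}

\end{document}
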